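\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm, bottom=3cm,left=3cm, right=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\begin{document}
\title[Frobenius subalgebras of maximal dimension]{Frobenius subalgebras of maximal dimension in simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panyushev conjectured that the maximal dimension of a Frobenius subalgebra of a complex simple Lie algebra $\g$ is attained on a parabolic subalgebra. We prove this conjecture and compute the maximum for every $\g$. It equals the dimension of a Borel subalgebra whenever the Weyl group contains $-1$. We also show that a Frobenius subalgebra need not be contained in a Frobenius parabolic subalgebra.
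\end{abstract}
\maketitle

\section{Introduction}

A complex Lie algebra $\mf f$ is called \textit{Frobenius} if the form $B_\xi(a,b)=\xi([a,b])$ is nondegenerate for some $\xi\in\mf f^*$. In other words, its \textit{index} $\ind\mf f=\min_\xi\dim\ker B_\xi$ is zero. If $\mf f$ is a subalgebra of a simple Lie algebra $\g$, then $B_\xi^{-1}\in\g\wedge\g$ solves the classical Yang--Baxter equation and has rank $\dim\mf f$. No classification of Frobenius subalgebras is known. In this paper we determine how large they can be.

Denote by $\mathcal M(\g)$ the maximal dimension of a Frobenius subalgebra of $\g$. D.~Panyushev conjectured in \cite[\S7]{P3} that $\mathcal M(\g)$ is always attained on a parabolic subalgebra.

For parabolic subalgebras the index is known. Let $\mf b$ be a Borel subalgebra, $\Delta$ the set of simple roots in the Bourbaki numbering, and $w_0$ the longest element of the Weyl group. For $S\subseteq\Delta$, let $\mf p_S=\mf l_S\oplus\mf u_S$ be the standard parabolic subalgebra whose Levi part has simple roots $S$. Let $E_S$ be the span of the Kostant cascade of $S$, which is the $(-1)$-eigenspace of the longest element of the Weyl group of $\mf l_S$. According to \cite{TY,J2},
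\begin{equation}\label{index}
\ind\mf p_S=\rk\g+\dim E_\Delta+\dim E_S-2\dim(E_\Delta+E_S).
\end{equation}
This formula provides the following Frobenius subalgebras.
\vspace{0.3cm}

\textbf{Case 1.} Let $\g=\mf{sl}(n)$. The stabilizer of a line is Frobenius and has dimension $n^2-n$.
\vspace{0.3cm}

\textbf{Case 2.} Let $w_0=-1$ and $\rk\g>1$. The types are $B_n$, $C_n$, $D_n$ with $n$ even, $G_2$, $F_4$, $E_7$ and $E_8$. Here $\ind\mf p_S=\dim E_S$, so $\mf b$ is the only Frobenius standard parabolic subalgebra.
\vspace{0.3cm}

\textbf{Case 3.} Let $\g$ be of type $D_n$ with $n\geq5$ odd. For $S=\{\alpha_{n-2},\alpha_{n-1}\}$ the algebra $\mf p_S$ is Frobenius, of dimension $\dim\mf b+3$.
\vspace{0.3cm}

\textbf{Case 4.} Let $\g$ be of type $E_6$. For $S=\{\alpha_1,\alpha_2,\alpha_3,\alpha_4\}$ the algebra $\mf p_S$ is Frobenius, of dimension $\dim\mf b+10$.
\vspace{0.3cm}

\begin{thm}\label{main}
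The parabolic subalgebras of Cases 1--4 have maximal dimension among all Frobenius subalgebras of $\g$, algebraic or not. Thus $\mathcal M(\g)$ is given by the table
\[
\begin{array}{c|c|c|c|c|c|c|c|c}
A_{n-1}&B_n,\ C_n&D_n,\ n\text{ even}&D_n,\ n\text{ odd}&G_2&F_4&E_6&E_7&E_8\\ \hline
n^2-n&n^2+n&n^2&n^2+3&8&28&52&70&128
\end{array}
\]
\end{thm}

A Frobenius subalgebra meets a generic Cartan subalgebra trivially, so $\mathcal M(\g)\leq\dim\g-\rk\g$. This settles Case 1, which is classical. The value for $G_2$ is found in \cite{P3}. In the other types the bound $\dim\g-\rk\g$ is roughly twice the true value. A sharper conjecture from \cite{P3} says that every Frobenius subalgebra lies in a Frobenius parabolic subalgebra. We disprove it in Remark \ref{counter}.

Our starting point is the method by which I.~Pop and A.~Stolin classified quasi-trigonometric $r$-matrices \cite{PS}. They enclose a Lagrangian subalgebra of a double between $\mathbb O^\perp$ and $\mathbb O$, where the coisotropic subalgebra $\mathbb O$ is attached to a vertex of the extended Dynkin diagram. Transversality is then decided in the reductive quotient $\mathbb O/\mathbb O^\perp$. The Frobenius property also implies a transversality, and in Section 2 we apply this reduction to it, with $\mathbb O=\mf p_J\times\mf p_J$. The result is an obstruction to being Frobenius.

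In Section 3 we attach to any subalgebra a set $S\subseteq\Delta$ which bounds its dimension, and we show that $S$ is very small for a Frobenius subalgebra. In Section 4 we prove that a subalgebra which is still too large meets the obstruction of Section 2. These two sections use the local structure theorem \cite{BLV,Kn} and results on generic stabilizers of parabolic subalgebras \cite{P2,BM}. The modules compared in Section 4 come from Panyushev's work on complexity and rank \cite{P1}, and the comparison of their trace forms goes back to Andreev, Vinberg and Elashvili \cite{AVE}.

\section{Lagrangian subspaces associated with Frobenius subalgebras}

Let $G$ be the simply connected group of $\g$, and let $\mf t\subset\mf b$ be a Cartan subalgebra. We write $P_S=L_SU_S$ for the group of $\mf p_S$ and $P_S^-=L_SU_S^-$ for the opposite group. The invariant form $(\,,)$ on $\g$ is normalized so that long roots have square length $2$. It identifies $\g^*$ with $\g$, and then $B_\xi(a,b)=([\xi,a],b)$.

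Equip $\g\times\g$ with the form $(a,a')-(b,b')$. For a subspace $\mf f\subseteq\g$ and for $x\in G$, consider the Lagrangian subspaces
\[
W(\mf f)=\{(a+c,a-c):a\in\mf f,\ c\in\mf f^\perp\},\qquad \Gamma_x=\{(\Ad_xb,b):b\in\g\}.
\]

\begin{lem}\label{transversal}
If $\mf f$ is a Frobenius subalgebra, then $W(\mf f)\cap\Gamma_x=0$ for all $x$ in a dense open subset of $G$.
\end{lem}
\begin{proof}
The condition is Zariski open, so one $x$ suffices. Let $B_\xi$ be nondegenerate on $\mf f$, and put $x=\exp(2t\xi)$ with $t\neq0$ small. The equation $a+c=\Ad_x(a-c)$ means that $c=\tanh(t\ad\xi)a$. The form $t^{-1}(\tanh(t\ad\xi)a,a')$ on $\mf f$ tends to $B_\xi$ as $t\to0$, so it is nondegenerate. Hence $c\in\mf f^\perp$ forces $a=0$, and then $c=0$.
\end{proof}

\begin{thm}\label{obstruction}
Let $J\subseteq\Delta$ and a connected component of $J$ both be stable under $-w_0$. Write $\mf l_J=\mf m_1\oplus\mf m_2$, where $\mf m_1$ is the simple ideal given by this component and $\mf m_2$ is its centralizer in $\mf l_J$. Let $\tau$ be an automorphism of $\mf m_1$ with $\tau^2=1$. Suppose that a subalgebra $\mf f$ satisfies
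\[
\mf u_J\subseteq\mf f\subseteq\mf p_J,\qquad \mf f/\mf u_J=\mf m_1^\tau\oplus\mf f_2,\qquad\mf f_2\subseteq\mf m_2.
\]
Then $\mf f$ is not Frobenius.
\end{thm}
\begin{proof}
Put $\mathbb O=\mf p_J\times\mf p_J$, so that $\mathbb O^\perp=\mf u_J\times\mf u_J$ and $\mathbb O/\mathbb O^\perp=\mf l_J\times\mf l_J$. Both $\mf f$ and $\mf f^\perp$ lie between $\mf u_J$ and $\mf p_J$. Therefore $\mathbb O^\perp\subseteq W(\mf f)\subseteq\mathbb O$. The $(-1)$-eigenspace of $\tau$ lies in $\mf f^\perp$, so the image of $W(\mf f)$ in $\mathbb O/\mathbb O^\perp$ contains all pairs $(\tau b,b)$ with $b\in\mf m_1$.

The elements $x=um\dot w_0u'$, with $u,u'\in U_J$ and $m\in L_J$, fill the dense open double coset $P_J\dot w_0P_J$. The operator $\Ad(m\dot w_0)$ preserves $\mf m_1$. Every automorphism of a simple Lie algebra has a nonzero fixed vector, so there is $b\in\mf m_1$, $b\ne0$, with $\Ad(m\dot w_0)b=\tau b$. The pair $(\Ad_u\tau b,\Ad_{u'}^{-1}b)$ belongs to $\Gamma_x$. It is congruent to $(\tau b,b)$ modulo $\mathbb O^\perp$, so it also belongs to $W(\mf f)$. Now apply Lemma \ref{transversal}.
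\end{proof}

\section{The set of simple roots associated with a subalgebra}

Let $\mf f\subseteq\g$ be a subalgebra, and let $H\subseteq G$ be the smallest connected algebraic subgroup whose Lie algebra $\mf h$ contains $\mf f$. By Chevalley's theorem,
\begin{equation}\label{hull}
[\mf h,\mf h]\subseteq\mf f\subseteq\mf h.
\end{equation}
We use the local structure theorem in the following form, see \cite{BLV,Kn} and \cite[\S4]{Ti}.

\begin{thm}\label{LST}
There are a set $S\subseteq\Delta$ and a locally closed $L_S$-stable subvariety $Z\subseteq G/H$ such that the action map $U_S^-\times Z\to G/H$ is an open embedding and the derived group of $L_S$ acts trivially on $Z$.
\end{thm}

Write $L=L_S$, $L'=[L,L]$ and $d=\dim Z$, and let $L_0\supseteq L'$ be the kernel of the action of $L$ on $Z$. Since $L$ acts through a torus, a generic point $x\in Z$ has stabilizer $L_0$ in $L$. After conjugating $\mf f$, we assume that $H$ is the stabilizer of such a point. Then $L_0\subseteq H$ and $\dim L/L_0\leq d$. Moreover, $\mf l'=\mathrm{Lie}\,L'$ lies in $\mf f$ by (\ref{hull}). The tangent space at $x$ gives a decomposition of $L_0$-modules
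\begin{equation}\label{tangent}
\g/\mf h=\mf u_S^-\oplus\C^d,
\end{equation}
with trivial action on $\C^d$. If $\Phi_S^+$ is the set of positive roots of $\mf l_S$, we obtain
\begin{equation}\label{dim}
\dim\mf f\leq\dim\mf h=\dim\mf b+|\Phi_S^+|-d.
\end{equation}

\begin{defn}
A nonzero semisimple element $y\in[\mf l_S,\mf l_S]$ is \emph{critical for $S$} if $B_\xi$ is nondegenerate on $[y,\mf p_S]$ for some $\xi$ in the centralizer $\g^y$.
\end{defn}

A critical element for a connected component of $S$ is critical for $S$, because it commutes with the root spaces of the other components.

\begin{lem}\label{critical}
If $\mf f$ is Frobenius, then $S$ has no critical elements.
\end{lem}
\begin{proof}
Let $y$ be critical. By (\ref{hull}) we have $[y,\mf f]=[y,\mf h]$, and by (\ref{tangent}) this space is a complement to $[y,\mf u_S^-]$ in $[y,\g]$. It is therefore the graph of a linear map $[y,\mf p_S]\to[y,\mf u_S^-]$. A suitable one-parameter subgroup of the center of $L$ contracts this graph to $[y,\mf p_S]$. This subgroup preserves $\g^y$, and nondegeneracy is an open condition. Hence $B_\xi$ is nondegenerate on $[y,\mf f]$ for some $\xi\in\g^y$.

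We finish with the usual criterion for generic stabilizers. The restriction $\bar\xi$ of $\xi$ to $\mf f$ lies in the space $(\mf f^*)^y$ of $y$-invariant functionals. The vectors $\ad^*_a\bar\xi$ with $a\in[y,\mf f]$ span a complement to this space. So the action map $H\times(\mf f^*)^y\to\mf f^*$ is dominant. A generic functional on $\mf f$ is thus annihilated by a conjugate of $y$, and $\ind\mf f>0$.
\end{proof}

The next two lemmas produce critical elements. Recall that $\mf p_S$ is \emph{quasi-reductive} if and only if the stabilizer of a generic functional on it is the Lie algebra of a torus.

\begin{lem}\label{qr}
Let $\mf p_S$ be quasi-reductive. Suppose that $\ind\mf p_S>|\Delta\setminus S|$, or that $w_0=-1$ and $S\neq\emptyset$. Then $S$ has a critical element.
\end{lem}
\begin{proof}
Take a generic $\xi\in\mf p_S^*$. After conjugation its stabilizer $\mf s$ lies in $\mf l_S$. For $y\in\mf s$, the functional $\xi$ extends to an element of $\g^y$. The kernel $\mf s$ of $B_\xi$ centralizes $y$, so $B_\xi$ is nondegenerate on $[y,\mf p_S]$. It remains to see that $\mf s\cap\mf l'\neq0$.

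In the first case this holds by counting dimensions. In the second case $\mf s\neq0$ by (\ref{index}). For each fundamental weight $\varpi_i$, the symmetric algebra of $[\mf b,\mf b]$ contains a highest weight vector of weight $\varpi_i-w_0\varpi_i=2\varpi_i$, see \cite{J1}. If $\alpha_i\notin S$, this vector is a $P_S$-semi-invariant polynomial on $\mf p_S^*$. It does not vanish at $\xi$, so $\varpi_i$ vanishes on $\mf s$. Hence $\mf s\subseteq\mf l'$.
\end{proof}

Let $U$ be a symplectic plane with symplectic basis $u_+,u_-$, and let $R$ be a space with a nondegenerate symmetric form $\langle\,,\rangle$. Denote by $\omega$ the resulting symplectic form on $U\otimes R$.

\begin{lem}\label{linear}
Let $W_1\subseteq W_2\subset R$ be isotropic subspaces of dimensions $s$ and $s+c$. For generic $t\in\C$, $\eta\in\mf{sl}(U)$ and $\zeta\in\mf{so}(R)$, the form $\omega((t+\eta+\zeta)m,m')$ is nondegenerate on
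\[
u_+\otimes W_1^\perp+u_-\otimes W_2,
\]
except possibly in two cases: (i) $c=0$ and $s$ is odd; (ii) $c=1$, $s$ is even and $\dim R=2(s+1)$.
\end{lem}
\begin{proof}
It suffices to find one suitable triple. Take $t=0$, $\eta u_+=u_-$ and $\eta u_-=0$. A vector $u_+\otimes x+u_-\otimes z$ lies in the left kernel if and only if $w:=x+\zeta z\in W_1$ and $\zeta x\in W_2^\perp$. Consider on $W_2$ the skew form $\sigma(z,z')=\langle\zeta z,z'\rangle$ and the symmetric form $\kappa(z,z')=\langle\zeta z,\zeta z'\rangle$. Put $Y=\{z\in W_2:\sigma(z,W_1)=0\}$. The conditions imply that
\[
z\in Y,\qquad\sigma(w,\cdot)+\kappa(z,\cdot)=0\ \text{ on }W_2.
\]
So the kernel is zero provided that $W_1\cap\ker\sigma=0$ and $\kappa|_Y$ is nondegenerate.

Outside case (i), we can choose $\sigma$ of maximal rank with $W_1\cap\ker\sigma=0$. Then $\dim\ker\sigma\leq1$ and $\dim Y=c$. Write $R=W_2\oplus R_0\oplus W_2^*$. The $W_2^*$-component of $\zeta|_{W_2}$ is $\sigma$, and the other two components are arbitrary. By varying the $W_2$-component, we can add to $\kappa$ any symmetric form which vanishes on $\ker\sigma\times\ker\sigma$. If $R_0\neq0$, the $R_0$-component gives any value on $\ker\sigma\times\ker\sigma$. Thus $\kappa|_Y$ can be made nondegenerate, unless $Y=\ker\sigma$ is a line and $R_0=0$. This is case (ii).
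\end{proof}

\begin{thm}\label{list}
Suppose that $S$ has no critical elements.

(1) In type $C_n$ we have $S=\emptyset$. In type $F_4$ we have $S\subseteq\{\alpha_1\}$. In type $G_2$ we have $|S|\leq1$.

(2) In type $E_6$ we have $|\Phi_S^+|\leq11$.

(3) In types $B_n$, $n\geq3$, and $D_n$, $n\geq4$, we have $\alpha_n\notin S$, up to a diagram automorphism. Each connected component of $S$ is a single root $\alpha_{2i}$, except that $\{\alpha_{n-2},\alpha_{n-1}\}$ may occur in type $D_n$ with $n$ odd.

(4) In types $E_7$ and $E_8$ we have $S\subseteq\{\alpha_1,\alpha_4,\alpha_6,\alpha_8\}$.
\end{thm}
\begin{proof}
If $S=\Delta$, every nonzero semisimple $y$ is critical, with $\xi=y$. This proves the claim for $G_2$.

(1) In type $C_n$ all parabolic subalgebras are quasi-reductive \cite{P2}. In type $F_4$, the algebra $\mf p_S$ is quasi-reductive for every connected $S\neq\{\alpha_1\}$, by \cite{BM}. Apply Lemma \ref{qr} to the components of $S$.

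(2) If $|\Phi_S^+|>11$ and $S\ne\Delta$, then $S$ has type $D_4$, $A_5$ or $D_5$. These parabolic subalgebras are quasi-reductive \cite{BM}. By (\ref{index}) their indices are $4$, $5$ and $2$, while $|\Delta\setminus S|$ equals $2$, $1$ and $1$. Again Lemma \ref{qr} applies.

(3) Let $\g=\mf{so}(N)$. Suppose first that $\mf l_S$ has a block $\mf{so}(m)$ with $m\geq3$. This means that $\alpha_n\in S$ in type $B_n$, or that $\alpha_{n-1},\alpha_n\in S$ in type $D_n$. Let $y$ act by $1$ and $-1$ on a hyperbolic plane in $\C^m$, and by zero on its orthogonal complement $R\subset\C^N$. Let $W$ be the largest isotropic subspace preserved by $\mf p_S$. Both nonzero eigenspaces of $\ad y$ in $\mf p_S$ are copies of $W^\perp\cap R=W\oplus R_1$, where $R_1$ is nondegenerate of dimension $m-2$. For $\xi=ty+\zeta$ with $\zeta\in\mf{so}(R)$, they are paired by $t\langle\,,\rangle+\sigma$, where $\sigma$ can be any skew form.

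If $\dim W$ is even, take $\sigma$ nondegenerate on $W$ and with kernel $R_1$. Otherwise choose a non-isotropic $v\in R_1$, and take $\sigma$ nondegenerate on $W\oplus\C v$ and with kernel $R_1\cap v^\perp$. In both cases the pairing is nondegenerate for small $t\neq0$, so $y$ is critical.

We may therefore assume that $\alpha_n\notin S$. Let $\{\alpha_{s+1},\dots,\alpha_{s+c+1}\}$ be a component of $S$. Put $\beta=\alpha_{s+1}$ and $y=\beta^\vee$, and let $\mf{sl}_2(\beta)$ be the corresponding root subalgebra. Then $\C^N=(\C^2\otimes U)\oplus R$ and
\[
\g=\mf{sl}_2(\beta)\oplus\mf{sl}(U)\oplus\mf{so}(R)\oplus(\C^2\otimes U\otimes R).
\]
The algebra $\mf p_S$ meets the last summand in $\C^2\otimes(u_+\otimes W_1^\perp+u_-\otimes W_2)$, with $W_1\subseteq W_2$ isotropic of dimensions $s$ and $s+c$. For $\xi=ty+\eta+\zeta$, the eigenspaces of $\ad y$ with eigenvalues $\pm1$ are paired by the form of Lemma \ref{linear}. Those with eigenvalues $\pm2$ are paired nondegenerately if $t\neq0$. So $y$ is critical outside cases (i) and (ii). These two cases give the components in the statement.

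(4) The Kostant cascade $\mathcal K$ is an orthogonal basis consisting of positive roots, and it contains $\alpha_2,\alpha_3,\alpha_5,\alpha_7$. Suppose that one of these four roots, say $\beta$, belongs to $S$. We show that $y=\beta^\vee$ is critical.

Every root outside $\pm\mathcal K$ has the form $\frac12\sum_{\gamma\in I}\pm\gamma$ for a set $I\subset\mathcal K$ with four elements. Hence $\g$ is the orthogonal sum of $\bigoplus_{\gamma\in\mathcal K}\mf{sl}_2(\gamma)$ and irreducible modules $V_I=\bigotimes_{\gamma\in I}\C^2$ over this subalgebra. By the construction of the cascade, the sign of a root of $V_I$ is the sign of the coefficient of the member $\gamma_1\in I$ which comes first in the cascade. The root $\gamma_1$ is the highest root of a subsystem containing $I$, so it is not simple.

Only the sets $I=\{\beta,\gamma_1,\gamma_2,\gamma_3\}$ contribute to $[y,\g]$. For such a set write $V_I=\C^2\otimes U\otimes R$, where $U$ corresponds to $\gamma_1$ and $R=\C^2\otimes\C^2$ corresponds to $\gamma_2,\gamma_3$. Let $\lambda$ be a dominant coweight defining $\mf p_S$. Then $\beta(\lambda)=0$ and $\gamma_1(\lambda)\geq\gamma_2(\lambda)+\gamma_3(\lambda)$.

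If $\gamma_1(\lambda)=0$, then $V_I\subset\mf p_S$ and $B_y$ is nondegenerate on $V_I$. Otherwise
\[
\mf p_S\cap V_I=\C^2\otimes(u_+\otimes R+u_-\otimes W_2),
\]
where $W_2$ is spanned by vectors of positive $\lambda$-weight and is therefore isotropic. Lemma \ref{linear} applies with $s=0$ and $\dim R=4$, and neither exception occurs. So a generic $\xi\in\C y\oplus\bigoplus_{\gamma\neq\beta}\mf{sl}_2(\gamma)$ gives a nondegenerate form on each of these spaces $\mf p_S\cap V_I$, and on $[y,\mf{sl}_2(\beta)]$.
\end{proof}

\begin{cor}\label{small}
Theorem \ref{main} holds in types $C_n$, $G_2$, $F_4$ and $E_6$.
\end{cor}
\begin{proof}
Let $\mf f$ be Frobenius. Lemma \ref{critical}, Theorem \ref{list} and (\ref{dim}) bound $\dim\mf f$ by $\dim\mf b$, $9$, $29$ and $53$ respectively. The dimension of $\mf f$ is even.
\end{proof}

\section{Frobenius subalgebras in types $B_n$, $D_n$, $E_7$ and $E_8$}

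Let $\g$ be of one of these types, and let $\mf f$ be Frobenius. Then $S$ is as in Theorem \ref{list}. Let $S_1$ be the set of isolated vertices of $S$, and put $k=|S_1|$. The roots in $S_1$ are long and lie on one path of the Dynkin diagram, at even distances from each other. We have $|\Phi_S^+|=k$, or $|\Phi^+_S|=k+3$ if a component of type $A_2$ is present. In view of (\ref{dim}), we need a lower bound for $d$.

Let $N_H$ be the unipotent radical of $H$. By \cite{BT}, there is a parabolic subgroup $Q\supseteq H$ whose unipotent radical $N$ contains $N_H$. Take a minimal such $Q$. We make this choice before fixing the point $x\in Z$, and we require in addition that $x$ lie over the open orbit of the negative Borel subgroup $B^-$ in $G/Q$. This is an open dense condition on $Z$. Choose Levi decompositions
\[
H=KN_H,\qquad Q=MN,\qquad L_0^\circ\subseteq K\subseteq M.
\]
By minimality, $K$ lies in no proper parabolic subgroup of $M$. The Lie algebras of these groups are denoted by the corresponding Gothic letters.

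We have $Q=uP_Ju^{-1}$ for some $J\subseteq\Delta$ and $u\in B^-$. The group $u^{-1}L'u$ lies in $P_S^-\cap P_J$ and maps onto the derived group of $P_S^-/U_S^-$. Hence $S\subseteq J$. Both $u^{-1}L'u$ and $L'$ are maximal connected semisimple subgroups of $P_S^-\cap P_J$, so they are conjugate in it. We can thus identify $M$ with $L_J$ in such a way that $L'$ is the standard subgroup given by $S$. Denote by $J_\nu$ the components of $J$ and by $\mf m_\nu$ the corresponding simple ideals of $\mf m$.

Consider the $K$-module
\[
\mathcal V=\mf m/\mf k\oplus\mf n/\mf n_H\oplus(\mf n/\mf n_H)^*.
\]
Let us compute $[\mf h^*]-[\g/\mf h]$ in the representation ring of $L_0^\circ$ in two ways. The decompositions $\g=\mf n^*\oplus\mf m\oplus\mf n$ and $\mf h=\mf k\oplus\mf n_H$ give $[\mf k]-[\mathcal V]$. Formula (\ref{tangent}) gives $[\mf l_S]-2d$. Therefore
\begin{equation}\label{virtual}
[\mf k]-[\mathcal V]=[\mf l_S]-2d.
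\end{equation}
Let $\mf t_0$ be a Cartan subalgebra of $\mathrm{Lie}\,L_0$. Then
\begin{equation}\label{trace}
\tr_{\mf k}(y^2)-\tr_{\mathcal V}(y^2)=\tr_{\mf l_S}(y^2)\qquad\text{for }y\in\mf t_0.
\end{equation}
The left-hand side is an invariant quadratic form on $\mf k$. On each simple ideal it is a multiple of $(y,y)$.

Each simple ideal of $\mf l'$ has Dynkin index one in $\g$. Dynkin indices are integers and add up over the simple ideals of $\mf k$. So each simple ideal of $\mf l'$ lies in a single simple ideal of $\mf k$, which also has index one. We call a simple ideal $\mf a$ of $\mf k$ \emph{active} if it contains $\mf{sl}_2(\alpha)$ for some $\alpha\in S_1$. If $\alpha\in J_\nu$, then $\mf a\subseteq\mf m_\nu$, because $\mf a\cap\mf m_\nu$ is a nonzero ideal of $\mf a$.

Putting $y=\alpha^\vee$ in (\ref{trace}), we see that the left-hand side equals $4(y,y)$ on an active ideal. On the ideal containing a component of type $A_2$ it equals $6(y,y)$, so that ideal is not active. Let $h^\vee$ denote the dual Coxeter number. For real $y$ in a Cartan subalgebra of an active ideal $\mf a\subseteq\mf m_\nu$ we have
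\[
\tr_{\mf k}(y^2)=2h^\vee(\mf a)(y,y),\qquad
\tr_{\mathcal V}(y^2)\geq\tr_{\mf m/\mf k}(y^2)=2\bigl(h^\vee(\mf m_\nu)-h^\vee(\mf a)\bigr)(y,y).
\]
It follows that
\begin{equation}\label{coxeter}
h^\vee(\mf m_\nu)\leq2h^\vee(\mf a)-2,
\end{equation}
with equality if $Q=G$.

Let $\mf k_\nu$ be the projection of $\mf k$ to $\mf m_\nu$. It lies in no proper parabolic subalgebra, and in particular it is semisimple. Write $\mf k_\nu=\mf a_\nu\oplus\mf k'_\nu$, where $\mf a_\nu$ is the sum of the active ideals contained in $\mf m_\nu$. Put
\[
j_\nu=|S_1\cap J_\nu|,\qquad \rho_\nu=\rk\mf m_\nu-\rk\mf k'_\nu.
\]

\begin{lem}\label{rank}
We have $d\geq\sum_\nu\rho_\nu-k$, where the sum runs over all $\nu$ with $j_\nu>0$.
\end{lem}
\begin{proof}
Extend $\mf t_0$ to a Cartan subalgebra $\mf t_K$ of $\mf k$, and then to a Cartan subalgebra $\mf t_M$ of $\mf m$. Let $\mf c_\nu$ be a complement in $\mf t_M\cap\mf m_\nu$ to the projection of $\mf t_K$. The space
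\[
\mf v=\bigoplus_\nu\bigl((\mf t_K\cap\mf a_\nu)\oplus\mf c_\nu\bigr)\subseteq\mf t_M
\]
has dimension $\sum\rho_\nu$. An element of $\mf v\cap\mf t_K$ has zero components in all $\mf c_\nu$. Hence $\mf v\cap\mf t_0\subseteq\mf t_0\cap\bigoplus\mf a_\nu$.

The latter space is the Lie algebra of a torus, so it is spanned by real elements $y$. Such a $y$ is orthogonal to the component of type $A_2$, if there is one. Let $y'$ be the orthogonal projection of $y$ to the span of the coroots of $S_1$. Formula (\ref{trace}) reads
\[
4(y,y)=\sum_{\alpha\in S_1}2\alpha(y)^2=4(y',y'),
\]
and so $y=y'$. Thus $\dim(\mf v\cap\mf t_0)\leq k$, and
\[
d\geq\dim L/L_0=\dim\mf t_M-\dim\mf t_0\geq\dim\mf v-k.\qedhere
\]
\end{proof}

We shall use the following classical fact, see \cite{GQS}: an irreducible semisimple subalgebra of $\mf{sl}(V)$ which contains an operator of rank one is $\mf{sl}(V)$ or $\mf{sp}(V)$.

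\begin{lem}\label{factor}
Let $j=j_\nu>0$. Then $\rho_\nu\geq2j$, with one possible exception: if $\g$ has type $D_n$ with $n$ odd and $\alpha_{n-1}\in S_1\cap J_\nu$, we only have $\rho_\nu\geq2j-1$.
\end{lem}
\begin{proof}
We consider the possible types of $\mf m_\nu$.

\emph{Type $E$.} Let $\mf a\subseteq\mf m_\nu$ be active. If $\mf m_\nu$ has type $E_8$, then $Q=G$ and (\ref{coxeter}) gives $h^\vee(\mf a)=16$. This is impossible in rank at most $8$. So $\mf m_\nu$ has type $E_7$ or $E_6$, and $j\leq3$.

In type $E_7$ we get $h^\vee(\mf a)\geq10$, whence $\rho_\nu\geq\rk\mf a\geq6$. In type $E_6$ we get $h^\vee(\mf a)\geq7$. Suppose that $\mf k'_\nu\neq0$. Then $\mf a$ lies in a simple ideal of a proper Levi subalgebra of $\mf m_\nu$, and this ideal has $h^\vee\geq7$. It must be $\mf{so}(10)$, and $\mf a$ is $\mf{so}(9)$ or $\mf{so}(10)$. The centralizer of either algebra in $E_6$ is one-dimensional, a contradiction. Hence $\rho_\nu=6$.

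\emph{Types $B$ and $D$.} Let $\mf m_\nu=\mf{so}(m)$, where $m=5$ or $m\geq7$. The set $S_1$ does not contain both spin vertices of $J_\nu$. Therefore the $j$ subalgebras $\mf{sl}_2(\alpha)$ act nontrivially on mutually orthogonal four-dimensional subspaces of $\C^m$, each of them a sum of two copies of $\C^2$. Since $\mf k_\nu$ preserves no nonzero isotropic subspace, $\C^m$ is an orthogonal sum of irreducible $\mf k_\nu$-modules.

Suppose that some summand is $A\otimes A'$, where an active ideal $\mf a$ acts nontrivially on $A$ and the other ideals act nontrivially on $A'$. Counting copies of $\C^2$, we find that $\dim A'=2$ and that $\mf a$ contains an operator of rank one on $A$. The module $A$ is then symplectic, say of dimension $2a$, and $\mf a=\mf{sp}(A)$. Now (\ref{coxeter}) gives $m-2\leq2a$, while $m\geq4a$. This forces $m=4$, a contradiction.

So $\mf k'_\nu$ acts trivially on the summands where $\mf a_\nu$ acts nontrivially. These have total dimension at least $4j$. Hence $\rk\mf k'_\nu\leq\rk\mf m_\nu-2j$.

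\emph{Type $A$.} Let $\mf m_\nu=\mf{sl}(m)$. The algebra $\mf k_\nu$ is irreducible and contains an operator of rank one, so it is $\mf{sl}(m)$ or $\mf{sp}(m)$. In particular $\mf k'_\nu=0$ and $\rho_\nu=|J_\nu|$. A connected diagram containing $j$ roots of $S_1$ has at least $2j-1$ vertices. It remains to exclude the equality $|J_\nu|=2j-1$ outside the exceptional case.

Suppose that this equality holds. Then $J_\nu$ is a path whose first, third, \dots, last vertices are the roots of $S_1\cap J_\nu$. Let $D$ be the set of vertices outside $J_\nu$ which are adjacent to it, and put $J'=\Delta\setminus D\supseteq J$. Outside the exceptional case, $-w_0$ fixes $J_\nu$ and $D$ pointwise, and a branch vertex of $\Delta$ can lie in $J_\nu$ only if it belongs to $S_1$. So each vertex of $D$ is adjacent to exactly one root of $S_1\cap J_\nu$.

Conjugate so that $Q=P_J$ and $M=L_J$, and consider the element
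\[
z=\prod_{\alpha\in S_1\cap J_\nu}\alpha^\vee(-1)\in L'.
\]
It acts by $-1$ on the root spaces of the simple roots in $D$ and trivially on those of the other simple roots. It is thus central in $M$ and acts trivially on $\mf k$ and $\mf l_S$. By (\ref{virtual}), it acts trivially on $\mathcal V$, hence on $\mf n/\mf n_H$.

Grade $\mf u_{J'}\subseteq\mf n$ by the sum of the coefficients of the roots in $D$. Its part of degree one generates it, and $z$ acts on this part by $-1$. So this part lies in $\mf n_H$, and even in $(\Ad z-1)\mf h\subseteq[\mf h,\mf h]$. By (\ref{hull}) we obtain
\[
\mf u_{J'}\subseteq\mf f\subseteq\mf p_{J'}.
\]
The algebra $\mf f$ contains the simple ideal $\mf k_\nu$ of $\mf k$, and its projection to $\mf m_\nu$ equals $\mf k_\nu$. Therefore $\mf f/\mf u_{J'}$ is the direct sum of $\mf k_\nu$ and a subalgebra of the complementary ideal of $\mf l_{J'}$. Finally, $\mf k_\nu$ is the fixed subalgebra of the identity or of an involution of $\mf{sl}(m)$. By Theorem \ref{obstruction}, $\mf f$ is not Frobenius. This contradiction ends the proof.
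\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Type $A$ was settled in the Introduction, and types $C_n$, $G_2$, $F_4$, $E_6$ in Corollary \ref{small}. In the remaining types, Lemmas \ref{rank} and \ref{factor} give $d\geq k$, unless $\g$ has type $D_n$ with $n$ odd and $\alpha_{n-1}\in S_1$. In that case they give $d\geq k-1$, and $S=S_1$.

By (\ref{dim}), we conclude that $\dim\mf f\leq\dim\mf b$ in types $B_n$, $E_7$, $E_8$ and $D_n$ with $n$ even. In type $D_n$ with $n$ odd we get $\dim\mf f\leq\dim\mf b+3$. The subalgebras of Cases 2 and 3 attain these bounds.
\end{proof}

Following \cite{P3}, call a coadjoint orbit $G\xi$ \emph{strange} if $\g=\g^\xi\oplus\mf f$ for some subalgebra $\mf f$.

\begin{cor}
A strange orbit has dimension at most $\mathcal M(\g)$. In particular, regular orbits can be strange only in type $A$.
\end{cor}
\begin{proof}
The kernel of $B_\xi$ on $\g$ is $\g^\xi$, so a complementary subalgebra is Frobenius. Outside type $A$, Theorem \ref{main} shows that $\mathcal M(\g)<\dim\g-\rk\g$.
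\end{proof}

\begin{rem}\label{counter}
A Frobenius subalgebra need not lie in a Frobenius parabolic subalgebra. If $w_0=-1$ and $\g$ contains $\mf{sl}(3)$, then the non-solvable Frobenius algebra $\mf{gl}(2)\ltimes\C^2\subset\mf{sl}(3)$ lies in no Borel subalgebra, and Case 2 leaves no other candidates.

There are also examples in type $A$. Let the Frobenius algebra $\mf{gl}(3)\ltimes\C^3$ act on the sum of $S^2\C^3$ and the Schur module $S^{(2,1)}\C^3$, of dimensions $6$ and $8$. Here $\C^3$ maps the first summand to the second by the equivariant projection and annihilates the second. Subtracting the trace gives an embedding into $\mf{sl}(14)$. The only proper nonzero invariant subspace has dimension $8$, and its stabilizer has index $\gcd(8,6)-1=1$.
\end{rem}

\begin{rem}
Theorem \ref{main} determines the maximal rank of a skew-symmetric constant solution of the classical Yang--Baxter equation whose inverse is a $2$-coboundary on its carrier. We make no claim about solutions given by arbitrary $2$-cocycles.
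\end{rem}

\end{document}
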